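\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\ONE}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hspace{4 ex} $\Box$ \smallskip}}}

\title{SPDE Approximation for Random Trees\\ by Coupling with the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bakhtin's theorem that the genealogy of a critical
branching process conditioned on non-extinction, encoded by monotone maps and
rescaled, converges to a flow solving an SPDE driven by a Brownian sheet. We grow
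the discrete tree from the sheet itself, using one Skorokhod embedding per
generation. A one-dimensional estimate then shows that each trajectory converges
in probability, and monotonicity extends this to the entire flow. The proof needs
no tightness argument and no martingale problem, constructs the limit along the
way, and applies to any critical offspring distribution with finite positive
variance.
\end{abstract}

\section{Introduction}

This paper concerns the shape of a large random tree drawn on the plane.
Bakhtin~\cite{Bakhtin} encoded the genealogy of a critical branching process
conditioned on non-extinction by monotone maps between its generations. He proved
that the rescaled maps converge in distribution, locally uniformly in both time
variables, to a flow of discontinuous maps solving an SPDE. His proof, the only
one we know of, has three parts. First, the limit is constructed. Next, tightness
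is obtained from a compactness criterion for flows and from eighth moment bounds
that control H\"older norms of trajectories issued from dyadic grids. Finally,
limit points are identified by a martingale problem for the joint motion of many
points started at different times.

Our aim is to replace these three parts by one estimate for one trajectory. We
cut the Brownian sheet into time strips of width $1/n$ and read the offspring
numbers of generation $k$ off the $k$-th strip. Each discrete trajectory then
satisfies the limiting equation, with the same noise for all $n$, up to errors
that the Yamada--Watanabe argument can absorb. Hence it converges in probability,
and joint convergence of several trajectories is automatic. Finitely many
trajectories determine all the monotone maps up to a small error, so the flows
form a Cauchy sequence.

The proof occupies Sections~\ref{sec:graphs}--\ref{sec:convergence}. It uses the
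Skorokhod embedding and textbook stochastic calculus, and no result
of~\cite{Bakhtin}. Section~\ref{sec:flow} is a complement that is not needed for
the convergence: there we check the flow axioms for the limit. The sources of the
ideas we borrow, notably the passage from trajectories to flows in the work of
Norris and Turner~\cite{NT}, are discussed in Section~\ref{sec:earlier}.

\section{The infinite random tree}\label{sec:tree}

Let $p=(p_i)_{i\ge0}$ be a probability distribution with mean $1$ and variance
$\mu\in(0,\infty)$. In~\cite{Bakhtin} it has finite support and arises from a
Gibbs distribution on finite trees. We shall not need these assumptions.

The random plane tree $\tau$ is built one generation at a time. We write $X_k$
for the size of generation $k$, with $X_0=1$. Given generations $0,\ldots,k$,
with $X_k=x$, the vertices of generation $k$ have $i_1,\ldots,i_x$ children with
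probability
\begin{equation}\label{eq:transition}
 \frac{i_1+\ldots+i_x}{x}\,p_{i_1}\cdots p_{i_x}.
\end{equation}
Children are numbered in the order of their parents. We denote by $S_k(v)$ the
total number of children of the first $v$ vertices of generation $k$.

Expanding the sum in~\eqref{eq:transition} gives a familiar way of sampling from
it: draw $x$ independent numbers with law $p$, choose one of them uniformly, and
replace it by an independent number with the size-biased law $(ip_i)$. The latter
has mean $1+\mu$. In particular, $X_k\ge1$ is a submartingale, and
$\E X_k=1+\mu k$.

\section{Monotone graphs and flows}\label{sec:graphs}

Let us recall the topology used in~\cite{Bakhtin}. We order $\R_+^2$
coordinatewise. A {\it monotone graph} is a compact, connected, totally ordered
subset of $\R_+^2$ containing the origin. It is an arc parametrized by the sum of
the coordinates, and we call its largest point the {\it endpoint}. Equivalently,
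it is the graph of a nondecreasing function on some $[0,z]$ whose jumps,
including the jump from $0$ at the left end, are filled by vertical segments. The
defining properties survive Hausdorff limits, so the set $\M$ of monotone graphs
is a Polish space under the Hausdorff distance $\rho$.

Let $\Delta=\{(s,t):0\le s\le t\}$. The space $C(\Delta,\M)$ of continuous fields
$\Gamma=(\Gamma^{s,t})$ is Polish under the locally uniform (LU) metric
\[
 d(\Gamma_1,\Gamma_2)=\sum_{m=1}^\infty 2^{-m}
 \Bigl(1\wedge\sup_{0\le s\le t\le m}\rho(\Gamma_1^{s,t},\Gamma_2^{s,t})\Bigr).
\]
A field has {\it profile} $Z$ if each $\Gamma^{s,t}$ has endpoint $(Z(s),Z(t))$.
It is a {\it monotone flow} if, in addition, $\Gamma^{s,s}$ is the graph of the
identity on $[0,Z(s)]$ and $\Gamma^{r,t}=\Gamma^{s,t}\circ\Gamma^{r,s}$ for
$r\le s\le t$, the graphs being composed as relations. A {\it trajectory
representation} is a choice of points $(x,\Phi^{s,t}(x))\in\Gamma^{s,t}$,
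$x\in[0,Z(s)]$, that is continuous in $t$.

We need just one geometric fact.

\begin{lemma}\label{lm:graphs}
Let $F\subset[0,z]\times\R_+$ be a finite set that contains $(0,0)$ and $(z,z')$
and whose abscissae cut $[0,z]$ into intervals of length at most $\eps$. Suppose
that $G,G'\in\M$ both pass within $\eps$ of each point of $F$ and have endpoints
within $\eps$ of $(z,z')$. Then $\rho(G,G')\le6\eps$.
\end{lemma}

\bpf For each point of $F$, mark a point within $\eps$ of it on each graph, and
call these two marks partners. Do the same with the two origins and with the two
endpoints. Partners are within $2\eps$ of each other, and the abscissae of
consecutive marks on $G$ differ by at most $3\eps$.

Any $Q\in G$ lies between consecutive marks. Consider the arc of $G'$ joining
their partners. All its abscissae are within $5\eps$ of the abscissa of $Q$.
Being connected, it contains a point whose ordinate is within $2\eps$ of the
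ordinate of $Q$. So $Q$ is within $6\eps$ of $G'$, and the roles of $G$ and $G'$
can be exchanged. \epf

In particular, two monotone graphs with the same endpoint $(z,z')$ coincide if
the abscissae of their common points are dense in $[0,z]$.

\section{The SPDE and its stability}\label{sec:spde}

Let $(\Fc_t)$ be a filtration satisfying the usual conditions, and let $W$ be a
Brownian sheet on $\R_+^2$ with respect to it, viewed as a martingale
measure~\cite{Walsh}. For a nonnegative adapted c\`adl\`ag process $Y$ we write
\[
 I_s^t(Y)=\int_s^t\int_{\R_+}\ONE_{[0,Y(r-)]}(y)\,W(dy\times dr).
\]
This is a continuous local martingale in $t$, and
\begin{equation}\label{eq:bracket}
 d\langle I(Y)\rangle=Y\,dt,\qquad d\langle I(Y)-I(Y')\rangle=|Y-Y'|\,dt.
\end{equation}
The SPDE consists of the following equations for nonnegative continuous adapted
processes, the second one for every $s>0$ and $x\ge0$:
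\begin{align}
 Z(t)&=t+I_0^t(Z),&&t\ge0,\label{eq:Z}\\
 U_{s,x}(t)&=x\wedge Z(s)+\int_s^t\frac{U_{s,x}(r)}{Z(r)}\,dr+I_s^t(U_{s,x}),
 &&t\ge s.\label{eq:U}
\end{align}
By~\eqref{eq:bracket}, $4Z$ is a squared Bessel process of dimension $4$. Such a
process is a.s.\ strictly positive at all positive times \cite[Chapter~XI,
\S1]{RY}, so $1/Z$ is continuous on $(0,\infty)$.

By a {\it solution of the SPDE} we mean a random element $\Gamma$ of
$C(\Delta,\M)$ whose profile $Z$ solves~\eqref{eq:Z} and such that, for every
$s>0$ and $x\ge0$, some solution of~\eqref{eq:U} a.s.\ satisfies
$(U_{s,x}(s),U_{s,x}(t))\in\Gamma^{s,t}$ for all $t\ge s$.

The solution of \cite[Section~6]{Bakhtin} has profile~\eqref{eq:Z} and is subject
to more requirements. It is an adapted monotone flow with a trajectory
representation such that $\Phi^{s,\cdot}(x)$ solves~\eqref{eq:U} on the event
$\{x\le Z(s)\}$. Setting $U_{s,x}=Z$ off this event, we see that it is a solution
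in our sense. We shall prove uniqueness in our wider class, so our limit is the
one in~\cite{Bakhtin}. The additional requirements are verified directly in
Section~\ref{sec:flow}.

On a bounded interval $[s,T]$, both~\eqref{eq:Z} and~\eqref{eq:U} have the form
\begin{equation}\label{eq:general}
 Y(t)=y+\int_s^t(\kappa+\ell Y)\,dr+I_s^t(Y),
\end{equation}
where $y\ge0$ is $\Fc_s$-measurable, $\kappa$ is a constant, and $\ell\ge0$ is a
continuous adapted process. Let us call a sequence $(Y_n)$ of nonnegative adapted
c\`adl\`ag processes an {\it approximate solution} of~\eqref{eq:general} if
\[
 Y_n(t)=y+\int_s^t(\kappa+\ell Y_n+h_n)\,dr+I_s^t(Y_n)+R_n(t),
\]
where $\sup_{[s,T]}|R_n|\to0$ in probability, and $h_n\ge0$ is an adapted
c\`adl\`ag process that vanishes whenever $Y_n>1/(\mu n)$. The term $h_n$ will
account for the lower boundary in the picture of the tree.

\begin{lemma}\label{lm:stability}
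If $(Y_n)$ and $(Y'_n)$ are approximate solutions, then
$\sup_{[s,T]}|Y_n-Y'_{n'}|\to0$ in probability as $n,n'\to\infty$. If there is an
approximate solution with $h_n\equiv0$, then \eqref{eq:general} has a unique
nonnegative solution, and every approximate solution converges to it uniformly in
probability.
\end{lemma}

\bpf We use the test function of Yamada and Watanabe~\cite{YW}. Fix $\eps>0$.
Since $\int_0^\eps du/u=\infty$, there are $a>0$ and a continuous $\psi\ge0$
supported in $[2a,\eps]$ with $\int\psi=1$ and $u\psi(u)\le\eps$. Put
$\phi(u)=\int_0^{|u|}\int_0^v\psi(w)\,dw\,dv$. This even convex $C^2$-function
vanishes on $[-2a,2a]$ and satisfies
\[
 |\phi'|\le1,\qquad |u|\le\phi(u)+\eps,\qquad |u|\phi''(u)\le\eps.
\]

Take $L\ge1$ and $n,n'>1/(\mu a)$, and omit these indices from the notation. The
process $D=(Y-R)-(Y'-R')$ is a continuous semimartingale with $D(s)=0$. By
It\^o's formula and~\eqref{eq:bracket}, the drift of $\phi(D)$ is
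\[
 \phi'(D)\bigl(\ell(Y-Y')+h-h'\bigr)+\tfrac12\phi''(D)|Y-Y'|.
\]
Let $\nu$ be the first time when $|R|+|R'|>a$ or $\ell>L$, or $\nu=T$ if there is
no such time. We claim that before $\nu$ the drift is at most $L(\phi(D)+3\eps)$.
If $|D|\le2a$, the drift is zero. If $D>2a$, then $a<Y-Y'\le D+a\le2D$. In
particular $Y>a$, so $h=0$, and the drift is at most
\[
 L(D+a)+\eps\le L(\phi(D)+3\eps).
\]
The case $D<-2a$ is symmetric.

Therefore $e^{-L(t-s)}(\phi(D(t))+3\eps)$, stopped at $\nu$, is a nonnegative
local supermartingale. It starts at $3\eps$ and dominates $e^{-LT}|D|$ on
$[s,\nu]$. The maximal inequality gives, for any $\lambda>0$,
\begin{equation}\label{eq:maximal}
 \Pp\Bigl\{\sup_{[s,T]}|D|\ge\lambda\Bigr\}\le\frac{3\eps e^{LT}}{\lambda}
 +\Pp\Bigl\{\sup_{[s,T]}\ell>L\Bigr\}
 +\Pp\Bigl\{\sup_{[s,T]}(|R|+|R'|)>a\Bigr\}.
\end{equation}
Letting $n,n'\to\infty$, then $\eps\to0$, and then $L\to\infty$ proves the first
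assertion.

An approximate solution is thus a Cauchy sequence. Its limit $Y$ is nonnegative,
adapted and continuous, being also the limit of $Y_n-R_n$.
By~\eqref{eq:bracket}, $I(Y_n)\to I(Y)$ in probability, so $Y$
solves~\eqref{eq:general} if $h_n\equiv0$. Any exact solution, viewed as a
constant sequence, is an approximate solution. The remaining assertions follow.
\epf

\section{Convergence}\label{sec:convergence}

\subsection{The flow of a tree. Main result.}

We draw $\tau$ as in \cite[Section~8.1]{Bakhtin}. Vertex $i$ of generation $k$ is
placed at time $k$ and height $i-1$, and is joined to its children by straight
segments. If it has no children, it is joined by an auxiliary segment to vertex
$S_k(i)\vee1$ of generation $k+1$. In either case the highest segment leaving
vertex $i$ ends at vertex $S_k(i)\vee1$.

Let $X(t)$ be the linear interpolation of $(X_k)$. In each strip
$k\le t\le k+1$, the segments cut the region between heights $0$ and $X(t)-1$
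into triangles and parallelograms. A point inside one of these cells moves so as
to divide the vertical section of the cell in a constant ratio. A point on a
segment follows that segment, and at a vertex it takes the highest outgoing one.
Sending the height of a point at time $s$ to its height at time $t$ defines a
nondecreasing right-continuous map $f^{s,t}$ with $f^{s,t}(X(s)-1)=X(t)-1$. Let
$\tilde\Gamma^{s,t}$ be its monotone graph, and put
\[
 \Gamma_n^{s,t}(\tau)=\frac1{\mu n}\,\tilde\Gamma^{ns,nt},\qquad(s,t)\in\Delta.
\]
These fields belong to $C(\Delta,\M)$. Indeed, points move with locally bounded
speed, so the graphs for two nearby pairs of times can be compared by
Lemma~\ref{lm:graphs}, using paths issued from a fine net at the earlier starting
time.

\begin{remark}\rm
In~\cite{Bakhtin} the graph for several generations is written as a composition
of one-step graphs. As a relation, this composition contains a rectangle if an
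auxiliary segment ends at a vertex with two children, so a convention is needed
to obtain a monotone graph. The proof in~\cite{Bakhtin} works with the upper
boundary of the relation, which is exactly $f^{s,t}$, and we have followed it.
This is also why we take $C(\Delta,\M)$ as the ambient space. The metric is
unchanged.
\end{remark}

The following contains the main result of~\cite{Bakhtin}, Theorem~6 there.

\begin{theorem}\label{th:main}
The SPDE has an a.s.\ unique solution $\Gamma$, and $\Gamma_n(\tau)$ converges to
$\Gamma$ in distribution in the LU metric. Moreover, copies $\tau_n$ of $\tau$
can be coupled with $W$ so that $d(\Gamma_n(\tau_n),\Gamma)\to0$ in probability.
\end{theorem}

We construct the coupling in Subsection~\ref{sbsc:coupling}, treat one trajectory
in Subsection~\ref{sbsc:one}, and pass to the flow in Subsection~\ref{sbsc:all}.

\subsection{Growing the tree from the sheet}\label{sbsc:coupling}

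We use the Skorokhod embedding in the following form \cite[Section~37]{Bil}. If
$B$ is a Brownian motion with variance $\mu$ per unit time, then there are
stopping times $0=\sigma(0)\le\sigma(1)\le\ldots$ of $B$ whose increments are
i.i.d.\ with mean $1$ and such that the variables
$1+B(\sigma(j))-B(\sigma(j-1))$ are i.i.d.\ with law $p$. For an integer
$v\ge0$, the difference $B(\sigma(v))-B(v)$ is centered. By the It\^o isometry
and the law of large numbers in $L^1$, its variance is
\begin{equation}\label{eq:embedding}
 \mu\,\E|\sigma(v)-v|=o(v),\qquad v\to\infty.
\end{equation}

Fix $n$ and write $N=\mu n$. The processes
\[
 B_k(v)=N\,W\Bigl(\bigl[0,\tfrac vN\bigr]\times
 \bigl(\tfrac kn,\tfrac{k+1}n\bigr]\Bigr),\qquad v\ge0,\quad k=0,1,\ldots,
\]
are independent Brownian motions with variance $\mu$ per unit of $v$. Applying
the embedding to $B_k$, we get times $\sigma_k(j)$ and i.i.d.\ variables
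$\xi_{k,j}$, $j\ge1$, with law $p$.

We also need independent variables $\hat\xi_k$ with law $(ip_i)$ and $\theta_k$
uniform on $(0,1)$. Extending the probability space, we take them independent of
everything else and include them in $\Fc_0$. This does not affect the notions of
Section~\ref{sec:spde}.

The tree $\tau_n$ is defined recursively. Put $J_k=\lceil\theta_kX_k\rceil$.
Vertex $J_k$ of generation $k$ gets $\hat\xi_k$ children, and every other vertex
$j$ gets $\xi_{k,j}$ children. By Section~\ref{sec:tree}, $\tau_n$ has the law of
$\tau$. From now on $X_k$, $S_k$ and $\Gamma_n$ refer to $\tau_n$, so that
\begin{equation}\label{eq:step}
 S_k(v)=v+B_k(\sigma_k(v))+(\hat\xi_k-\xi_{k,J_k})\ONE_{\{J_k\le v\}},
 \qquad 0\le v\le X_k.
\end{equation}
Let $\Gc_k\subset\Fc_{k/n}$ be generated by $(B_j,\hat\xi_j,\theta_j)_{j<k}$.
Generations $0,\ldots,k$ are $\Gc_k$-measurable, and $(B_k,\hat\xi_k,\theta_k)$
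is independent of $\Gc_k$. Given $\Gc_k$, the last term in~\eqref{eq:step} has
mean $\mu v/X_k$.

\subsection{Convergence of one trajectory}\label{sbsc:one}

Let $z_n(t)=(X(nt)-1)/N$ be the profile of $\Gamma_n$. Consider the moving point
issued from vertex $(\lfloor Nx\rfloor+1)\wedge X_{\lfloor ns\rfloor}$ of
generation $\lfloor ns\rfloor$, and let $u_{n,s,x}(t)$ be its height at time
$nt$, divided by $N$.

\begin{lemma}\label{lm:one}
Equations \eqref{eq:Z} and \eqref{eq:U} have unique solutions, and
$U_{s,x}\le Z$. Moreover, $z_n\to Z$ on $[0,\infty)$ and $u_{n,s,x}\to U_{s,x}$
on $[s,\infty)$, locally uniformly in probability.
\end{lemma}

\bpf Fix $0\le s<T$, $x\ge0$ and $c\in\{0,1\}$. With $k_0=\lfloor ns\rfloor$,
define
\[
 V_{k_0}=(\lfloor Nx\rfloor+1)\wedge X_{k_0},\qquad V_{k+1}=S_k(V_k)\vee c.
\]
For $c=1$ these are the vertices visited by our moving point. For $c=0$ they
count descendants. In both cases $V_k\le X_k$, with equality if $s=0$.
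By~\eqref{eq:step},
\[
 V_{k+1}-V_k=B_k(V_k)+\mu\frac{V_k}{X_k}+\alpha_k+\beta_k+\gamma_{k+1},
\]
where $\gamma_{k+1}=c\ONE_{\{S_k(V_k)=0\}}$, and
\[
 \alpha_k=B_k(\sigma_k(V_k))-B_k(V_k),\qquad
 \beta_k=(\hat\xi_k-\xi_{k,J_k})\ONE_{\{J_k\le V_k\}}-\mu\frac{V_k}{X_k}
\]
are martingale differences for $(\Gc_k)$. Set $\gamma_{k_0}=0$ and
\[
 Y_n(t)=V_{\lfloor nt\rfloor}/N,\qquad Z_n(t)=X_{\lfloor nt\rfloor}/N,\qquad
 h_n(t)=\gamma_{\lfloor nt\rfloor}/\mu.
\]
These processes are adapted to $(\Fc_t)$, and $h_n(t)\ne0$ forces $Y_n(t)=1/N$.
The point of the coupling is the exact identity
$B_k(V_k)/N=I_{k/n}^{(k+1)/n}(Y_n)$, valid because $V_k$ is an integer-valued
$\Fc_{k/n}$-measurable variable. Summing over $k$, we obtain
\begin{equation}\label{eq:discrete}
 Y_n(t)=Y_n(s)+\int_s^t\Bigl(\frac{Y_n}{Z_n}+h_n\Bigr)dr+I_s^t(Y_n)+R_n(t),
\end{equation}
where, with a deterministic bound in the last term,
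\[
 R_n(t)=\frac1N\sum_{k=k_0}^{\lfloor nt\rfloor-1}(\alpha_k+\beta_k)
 +I_{k_0/n}^s(Y_n)-I_{\lfloor nt\rfloor/n}^t(Y_n)+O(1/n).
\]
Let us check that $\sup_{[s,T]}|R_n|\to0$ in probability.

By~\eqref{eq:embedding}, for each $\delta>0$ there is $C_\delta$ such that
$\E\alpha_k^2\le\delta\,\E X_k+C_\delta$. Since $\E X_k=1+\mu k$, we get
$\sum_{k<nT}\E\alpha_k^2=o(n^2)$, and Doob's inequality disposes of the sum of
the $\alpha_k$.

The $\beta_k$ are uniformly integrable, since
$|\beta_k|\le\hat\xi_k+\xi_{k,J_k}+\mu$. Split $\beta_k$ according to whether
$|\beta_k|\le K$, and center both parts conditionally on $\Gc_k$. The expected
maximum of the absolute partial sums is then at most
$2K\sqrt{nT}+2nT\sup_{n,k}\E|\beta_k|\ONE_{\{|\beta_k|>K\}}$. As $K$ is
arbitrary, this maximum has expectation $o(n)$.

Finally, $I(Y_n)$ is a time-changed Brownian motion whose clock runs at rate at
most $\sup_{[0,T]}Z_n$. This supremum is bounded in probability by Doob's
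inequality for $(X_k)$. So the increments of $I(Y_n)$ over intervals of length at
most $1/n$ tend to zero uniformly in probability.

Now take $s=0$. Then $Y_n=Z_n$, $Y_n(0)=1/N$ and $h_n=0$, so
\eqref{eq:discrete} says that $(Z_n)$ is an approximate solution
of~\eqref{eq:Z}. By Lemma~\ref{lm:stability}, $Z$ exists, is unique, and is the
limit of $Z_n$.

Next, take $s>0$. Then $Y_n(s)\to x\wedge Z(s)$ and
\[
 \Bigl|\frac{Y_n}{Z_n}-\frac{Y_n}{Z}\Bigr|\le\frac{|Z_n-Z|}{Z}\to0
\]
uniformly on $[s,T]$, both in probability. So $(Y_n)$ is an approximate solution
of~\eqref{eq:U}. For $c=0$ we have $h_n=0$, and Lemma~\ref{lm:stability} gives
existence and uniqueness of $U_{s,x}$, with $U_{s,x}\le Z$. By the same lemma,
$Y_n\to U_{s,x}$ for $c=1$ as well. Since the limits are continuous, linear
interpolation and the shift by $1/N$ do not affect the convergence. \epf

\subsection{From trajectories to the flow}\label{sbsc:all}

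To apply Lemma~\ref{lm:graphs}, we need finitely many limiting trajectories that
leave no large gap at any time. Fix $\eps,T>0$. For $m\in\N$, put
$\delta=m^{-2}$, and let $\Uc_m$ consist of $Z$, the zero trajectory, and all
$U_{i\delta,j\eps}$ with integers $1\le i\le T/\delta$ and $0\le j\le m$.

\begin{lemma}\label{lm:net}
With probability tending to $1$ as $m\to\infty$, the following holds for all
$s\in[0,T]$: the values at time $s$ of the members of $\Uc_m$ started by that
time cut $[0,Z(s)]$ into intervals of length at most $3\eps$.
\end{lemma}

\bpf The drift of $U_{i\delta,j\eps}$ lies in $[0,1]$. Until it has moved by
$\eps$, its quadratic variation grows at rate at most $2m\eps$. Recall that a
continuous local martingale with $M_0=0$ and $\langle M\rangle\le v$ satisfies
$\Pp\{\sup|M|\ge\lambda\}\le2e^{-\lambda^2/(2v)}$. If $\delta\le\eps/2$, we can
take $\lambda=\eps/2$ and $v=2\eps/m$ to see that the trajectory moves by $\eps$
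within time $\delta$ of its start with probability at most $2e^{-\eps m/16}$.

There are $O(m^3)$ trajectories, so with probability tending to $1$ none of them
does this. Also with probability tending to $1$, the continuous process $Z$ is
bounded by $m\eps$ on $[0,T]$ and varies by less than $\eps$ on each subinterval
of length $\delta$.

Suppose all these events occur. If $s<\delta$, then $Z(s)\le\eps$. If
$i\delta\le s<(i+1)\delta$ with $i\ge1$, then the starting points
$j\eps\wedge Z(i\delta)$ run from $0$ to $Z(i\delta)$ in steps of at most $\eps$.
By time $s$, neither these points nor $Z$ have moved by more than $\eps$. \epf

\bpf[Proof of Theorem~\ref{th:main}] By construction, $\Gamma_n^{s,t}$ has
endpoint $(z_n(s),z_n(t))$ and contains $(u_{n,q,x}(s),u_{n,q,x}(t))$ whenever
$q\le s\le t$.

Fix $\eps,T>0$, and choose $m$ so that the event in Lemma~\ref{lm:net} has
probability greater than $1-\eps$. By Lemma~\ref{lm:one}, for all large $n$ and
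$n'$, with probability greater than $1-2\eps$ this event occurs and the members
of $\Uc_m$ are within $\eps$ of their discrete counterparts up to time $T$, for
both $n$ and $n'$. (The zero trajectory needs no counterpart, since all graphs
contain the origin.) Apply Lemma~\ref{lm:graphs}, with $3\eps$ in place of
$\eps$, to
\[
 F=\{(U(s),U(t)):\ U\in\Uc_m\text{ is started by time }s\}.
\]
It gives $\rho(\Gamma_n^{s,t},\Gamma_{n'}^{s,t})\le18\eps$ for all
$0\le s\le t\le T$ at once. Hence $(\Gamma_n)$ is Cauchy in probability in
$C(\Delta,\M)$, and it converges in probability to some $\Gamma$.

Passing to a.s.\ convergent subsequences, we see that $\Gamma$ has profile $Z$
and that, for each $q>0$ and $x\ge0$, a.s.
\begin{equation}\label{eq:contains}
 (U_{q,x}(s),U_{q,x}(t))\in\Gamma^{s,t}\quad\text{for all }q\le s\le t.
\end{equation}
So $\Gamma$ solves the SPDE. Any other solution has the same $Z$ and $U_{s,x}$ by
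Lemma~\ref{lm:one}. For rational $s>0$, its graphs therefore share with
$\Gamma^{s,t}$ the endpoint and a point over every rational $x\in[0,Z(s)]$. The
two solutions coincide for these $s$ by Lemma~\ref{lm:graphs}, and for all $s$ by
continuity. Since each $\tau_n$ has the law of $\tau$, convergence in
distribution follows. \epf

\section{Flow property of the solution}\label{sec:flow}

The convergence theorem is now proved. To make our account independent of the
existence theorem in~\cite{Bakhtin} as well, we check that $\Gamma$ meets the
additional requirements listed in Section~\ref{sec:spde}.

Since $\Gamma_n^{s,t}$ is $\Fc_{t+1/n}$-measurable, $\Gamma^{s,t}$ is
$\Fc_t$-measurable. By uniqueness, an independent copy of the auxiliary variables
$(\hat\xi_k,\theta_k)$ produces the same $\Gamma$. So $\Gamma$ is a function of
$W$ alone, and it is defined on the original probability space.

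\begin{theorem}
Almost surely, $\Gamma$ is a monotone flow and
$\Phi^{s,t}(x)=\max\{y:(x,y)\in\Gamma^{s,t}\}$ is a trajectory representation of
it. For each $s>0$ and $x\ge0$, a.s.\
$\Phi^{s,\cdot}(x\wedge Z(s))=U_{s,x}$. Also, $\Phi^{0,\cdot}(0)=Z$.
\end{theorem}

\bpf Let $\Uc$ consist of $0$, $Z$, and all $U_{q,x}$ with rational $q>0$ and
$x\ge0$. At any time we consider only the members already started.
By~\eqref{eq:contains} and Lemma~\ref{lm:net}, a.s.\ for all $s\le t$:
\begin{enumerate}
 \item[(a)] $(U(s),U(t))\in\Gamma^{s,t}$ for $U\in\Uc$, so that $U(s)<U'(s)$
 implies $U(t)\le U'(t)$;
 \item[(b)] the values $U(s)$, $U\in\Uc$, are dense in $[0,Z(s)]$.
\end{enumerate}
Hence $\Gamma^{s,s}$ is the graph of the identity. Continuity of $\Gamma$ and (a)
then show that $\Uc$ is locally equicontinuous. Therefore
\[
 \Phi^{s,t}(x)=Z(t)\wedge\inf\{U(t):\ U\in\Uc,\ U(s)>x\}
\]
is continuous in $t$, and $\Phi^{0,\cdot}(0)=Z$. Next we prove:
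\begin{enumerate}
 \item[(c)] for any fixed $U=U_{q,x}$, a.s.\ for all $q\le s\le t$, the graph
 $\Gamma^{s,t}$ has only one point with abscissa $U(s)$.
\end{enumerate}

Take $\eps,a,\phi$ from the proof of Lemma~\ref{lm:stability}, and enumerate
$\Uc$. We define a process $Y\ge U$ on $[q,T]$ that follows members of $\Uc$. At
time $q$, and whenever $Y-U$ falls to $a/2$, it switches to the first member that
currently lies in $(U+a,U+2a)$. If there is none, then $Z-U\le a$ by (b), and $Y$
switches to $Z$ for good. By equicontinuity there are finitely many switches.
Between them $Y$ obeys the same differential equation as $U$, and $\phi(Y-U)$
vanishes on both sides of each switch. So the derivation of~\eqref{eq:maximal}
applies to $D=Y-U$, with no $h$ or $R$ terms. Thus $\sup_{[q,T]}(Y-U)\to0$ in
probability as $\eps\to0$.

On the other hand, the member followed at time $s$ is $Z$ or lies strictly above
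$U(s)$, and every later switch leads to $Z$ or to a strictly higher member. By
(a), $Y(t)\ge\Phi^{s,t}(U(s))$ for all $q\le s\le t\le T$. So the highest point
of $\Gamma^{s,t}$ over $U(s)$ has ordinate $U(t)$. The same argument from below,
with $0$ in place of $Z$, treats the lowest point. This proves (c), and taking
$s=q$ identifies $\Phi^{q,\cdot}(x\wedge Z(q))$ with $U_{q,x}$.

It remains to consider $H=\Gamma^{s,t}\circ\Gamma^{r,s}$. This compact set has
projections $[0,Z(r)]$ and $[0,Z(t)]$. Two incomparable points of $H$ would have
to arise from the same intermediate value $y$. Then $y$ is both the level of a
horizontal segment of $\Gamma^{r,s}$ and the abscissa of a vertical segment of
$\Gamma^{s,t}$. By (a) and (b), $y=U_{q,x}(s)$ for some rational $q\le r$ and
$x$, contradicting~(c). So $H$ is totally ordered. As its projections are
intervals starting at $0$, it has no gaps and is a monotone graph. It contains
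$(U(r),U(t))$ for all $U\in\Uc$ started by time $r$, so it equals $\Gamma^{r,t}$
by (a), (b) and Lemma~\ref{lm:graphs}. \epf

\section{Connection to earlier work}\label{sec:earlier}

The encoding of the tree, the topology, the SPDE and the convergence statement
are due to Bakhtin~\cite{Bakhtin}. The size-biased description of the tree goes
back to Kesten~\cite{Kesten}; see also~\cite{LPP}. He and Ma~\cite{HM} proved
limit theorems for other flows of Galton--Watson processes, started at a fixed
time.

The idea of controlling a non-crossing flow through a dense family of
trajectories comes from the theory of coalescing Brownian motions, see~\cite{FINR}
and especially Norris and Turner~\cite{NT}, whose spaces of weak flows are close
to the one used here. Lemmas~\ref{lm:graphs} and~\ref{lm:net} are a simple
instance of that idea. In~\cite{NT} the trajectories are handled by tightness and
a martingale characterization of their joint law. The coupling lets us omit both.

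Lemma~\ref{lm:stability} adapts the uniqueness proof of Yamada and
Watanabe~\cite{YW}. Their function has been applied to Euler schemes, for example
in~\cite{GR}, and to equations driven by white noise by Dawson and Li~\cite{DL}.
Yu~\cite{Yu} constructs flows of such equations and proves their stability under
approximation of the coefficients. For squared Bessel flows, the analogues of the
flow property and of statement (c) in Section~\ref{sec:flow} are proved
in~\cite{AHS} and~\cite{AWY} by other methods.

Proving invariance principles by embedding is Skorokhod's idea. What we add is
its use in the spatial variable of the sheet, separately in each generation,
which turns the tree into an approximation scheme for the SPDE driven by that
very sheet. We have not found this coupling in the literature.

\begin{thebibliography}{FINR04}

\bibitem[AHS23]{AHS}
Elie A\"id\'ekon, Yueyun Hu, and Zhan Shi.
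\newblock The stochastic {J}acobi flow.
\newblock arXiv:2306.12716, 2023.

\bibitem[AWY24]{AWY}
Elie A\"id\'ekon, Chengshi Wang, and Yaolin Yu.
\newblock Meeting of squared {B}essel flow lines and application to the skew
  {B}rownian motion.
\newblock arXiv:2411.04773, 2024.

\bibitem[Bak09]{Bakhtin}
Yuri Bakhtin.
\newblock {SPDE} approximation for random trees.
\newblock arXiv:0909.2283, 2009.

\bibitem[Bil95]{Bil}
Patrick Billingsley.
\newblock {\em Probability and measure}.
\newblock Wiley, New York, third edition, 1995.

\bibitem[DL12]{DL}
Donald~A. Dawson and Zenghu Li.
\newblock Stochastic equations, flows and measure-valued processes.
\newblock {\em Ann. Probab.}, 40(2):813--857, 2012.

\bibitem[FINR04]{FINR}
L.~R.~G. Fontes, M.~Isopi, C.~M. Newman, and K.~Ravishankar.
\newblock The {B}rownian web: characterization and convergence.
\newblock {\em Ann. Probab.}, 32(4):2857--2883, 2004.

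\bibitem[GR11]{GR}
Istv\'an Gy\"ongy and Mikl\'os R\'asonyi.
\newblock A note on {E}uler approximations for {SDE}s with {H}\"older continuous
  diffusion coefficients.
\newblock {\em Stochastic Process. Appl.}, 121(10):2189--2200, 2011.

\bibitem[HM12]{HM}
Hui He and Rugang Ma.
\newblock Some limit theorems for flows of branching processes.
\newblock arXiv:1204.1248, 2012.

\bibitem[Kes86]{Kesten}
Harry Kesten.
\newblock Subdiffusive behavior of random walk on a random cluster.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 22(4):425--487, 1986.

\bibitem[LPP95]{LPP}
Russell Lyons, Robin Pemantle, and Yuval Peres.
\newblock Conceptual proofs of {$L\log L$} criteria for mean behavior of
  branching processes.
\newblock {\em Ann. Probab.}, 23(3):1125--1138, 1995.

\bibitem[NT15]{NT}
James Norris and Amanda Turner.
\newblock Weak convergence of the localized disturbance flow to the coalescing
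  {B}rownian flow.
\newblock {\em Ann. Probab.}, 43(3):935--970, 2015.

\bibitem[RY99]{RY}
Daniel Revuz and Marc Yor.
\newblock {\em Continuous martingales and {B}rownian motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem[Wal86]{Walsh}
John~B. Walsh.
\newblock An introduction to stochastic partial differential equations.
\newblock In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, volume
  1180 of {\em Lecture Notes in Math.}, pages 265--439. Springer, Berlin, 1986.

\bibitem[Yu26]{Yu}
Yaolin Yu.
\newblock Continuous stochastic flows driven by white noise and their duals.
\newblock arXiv:2606.12143, 2026.

\bibitem[YW71]{YW}
Toshio Yamada and Shinzo Watanabe.
\newblock On the uniqueness of solutions of stochastic differential equations.
\newblock {\em J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
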